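# Extended Aging Relation and Power-Law Relaxation on the Nishimori Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozeki's aging relation shows that, on the Nishimori line, the auto-correlation function after a quench from the all-up state equals the magnetization $m(t)$ for every waiting time. We strengthen it in two ways for the $\pm J$ and Gaussian Ising models in $d\ge2$ dimensions. First, the relation holds at long waiting times for every initial state, with an explicit error bound. Second, at low temperature $m(t)-m(\infty)$ is bounded above and below by powers of $t$. On the square lattice the two exponents agree in the low-temperature limit, where they equal $1$ for $\pm J$ bonds and $2\sqrt2-2$ for Gaussian bonds. The corresponding law for equilibrium relaxation below the line is also proved.

---

A disordered magnet can be slow in two ways. Its correlations may depend on the time elapsed since its preparation, which is aging. They may also be stationary and still decay over a very broad range of times. For frustrated short-range models few exact results are available on either effect, because the monotonicity that controls ferromagnets is lost. One of them is the aging relation of Ozeki [1,2], which follows from gauge symmetry. Let $K$ be the inverse temperature and $K_p$ the parameter of the bond distribution. On the Nishimori line $K=K_p$ [3], the relation gives

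$$
\big[\langle S_i(t_{\rm w})S_i(t_{\rm w}+t)\rangle^{\bf F}\big]=\big[\langle S_i(0)S_i(t)\rangle^{\rm eq}\big]=\big[\langle S_i(t)\rangle^{\bf F}\big]. \tag{1}
$$

Here ${\bf F}$ is the all-up initial state and $[\cdots]$ is the bond average. We write $m_\Lambda(t)$ for the site average of (1) in a cube $\Lambda$, and $m(t)$ for its infinite-volume limit.

The relation has since been extended to the XY gauge glass [4] and used to map glassy dynamics onto melting [5]. It has also been read as excluding slow dynamics of the mean-field type on the line [6]. However, it concerns a special initial state, and it leaves the function $m(t)$ undetermined. Rigorous bounds on equilibrium relaxation are known in the paramagnetic Griffiths regime [7,8]. For the ordered phase of a random-exchange ferromagnet, Huse and Fisher [9] argued that rare droplets produce a decay $t^{-x}$ with a nonuniversal exponent. Wouts [10] proved a lower bound of this form for the dilute ferromagnet. To our knowledge, neither a power-law upper bound nor a power-law lower bound has been proved in the ordered phase of a frustrated model, and no value of $x$ has been derived there.

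In this article we remove the restriction on the initial state and determine the decay. Let $C^\nu_\Lambda(t_{\rm w},t)$ be the two-time auto-correlation from an initial distribution $\nu$, and let $G_\Lambda(t)$ be the connected equilibrium auto-correlation. Both are averaged over sites and bonds; precise definitions follow. The letter $c$ denotes constants depending only on $d$, and $A$ denotes constants that may also depend on $K$ and $K_p$.

(A) *For all $K>0$, $K_p\ge0$, $t\ge0$ and $t_{\rm w}\ge2$, every cube $\Lambda$, and every $\nu$, which may depend on the bonds,*

$$
\big|C^\nu_\Lambda(t_{\rm w},t)-m_\Lambda(t)\big|\le c\,(1+t)^d\Big\{|K-K_p|+A(\ln t_{\rm w})^{-1/(2d)}\Big\}. \tag{2}
$$

*Here $m_\Lambda$ is taken at the point of the Nishimori line with the same $K$.*

(B) *There is $K_0(d)$ such that, for $K\ge K_p\ge K_0$ and all sufficiently large $t$,*

$$
t^{-x_+}\le\liminf_{\Lambda\to\mathbb Z^d}G_\Lambda(t)\le\sup_\Lambda G_\Lambda(t)\le A\,t^{-x_-}. \tag{3}
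$$

*With $\rho=K_p/K$, the exponents in $d=2$ are*

$$
x_-=\kappa\rho\Big(1-\frac c{K_p}\Big),\qquad x_+=\kappa\rho+\frac c{K_p},\qquad
\kappa=\begin{cases}1&(\pm J),\\ 2\sqrt2-2&(\text{Gaussian}).\end{cases} \tag{4}
$$

*In $d\ge3$ one may take $x_-=\rho/200$ and $x_+=c(\rho+1/K_p)$.*

On the low-temperature part of the Nishimori line in $d=2$, the two results combine to give, for every preparation,

$$
\lim_{t_{\rm w}\to\infty}C^\nu(t_{\rm w},t)=m(t)=m(\infty)+t^{-\kappa+O(1/K)}\qquad(t\ \text{large}), \tag{5}
$$

where $C^\nu$ is any infinite-volume limit of $C^\nu_\Lambda$. We first define the model, then derive (A), the upper bound in (B) and the lower bound in (B), and finally discuss their meaning.

The spins $S_i=\pm1$ occupy a cube $\Lambda\subset\mathbb Z^d$, and all spins outside it are fixed to $+1$. Let $E$ be the set of nearest-neighbor bonds with at least one end in $\Lambda$. The equilibrium distribution is

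$$
\mu(S)=\frac1{Z(K,\omega)}\exp\Big(K\sum_{e\in E}\tau_e\Big),\qquad \tau_e=\omega_eS_iS_j\quad(e=\langle ij\rangle). \tag{6}
$$

The couplings $\omega_e$ are independent, with one of the two laws $P_{K_p}$ in Table I. Each law is proportional to $e^{K_p\omega}$ times an even measure that does not depend on $K_p$. For a set $\gamma$ of bonds, $\omega(\gamma)$, $|\omega|(\gamma)$ and $\tau(\gamma)$ denote the sums of $\omega_e$, $|\omega_e|$ and $\tau_e$ over $\gamma$. The configuration obtained from $S$ by reversing a set $V$ of spins is $S^V$.

**Table I.** The bond distributions and the constants attached to them.

| | $\pm J$ | Gaussian |
|---|---|---|
| $P_{K_p}$ | $e^{K_p\omega}/(2\cosh K_p)$, $\omega=\pm1$ | mean $K_p$, variance $1$ |
| typical coupling $\bar\omega$ | $1$ | $K_p$ |
| trap parameter $a$ | $1$ | $\sqrt2-1$ |
| $\kappa=(1+a^2)/(1+a)$ | $1$ | $2\sqrt2-2$ |

Spin $i$ flips at the Glauber rate $r_i=\mu(S^i)/\{\mu(S)+\mu(S^i)\}$ or the Metropolis rate $r_i=\min\{1,\mu(S^i)/\mu(S)\}$. Both rates depend only on the $\tau_e$ with $e\ni i$, and both satisfy

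$$
r_i\le1,\qquad \mu(S)r_i(S)\ge\tfrac12\min\{\mu(S),\mu(S^i)\}. \tag{7}
$$

The evolution operator $T_t$ on observables is self-adjoint with respect to $\mu$. Its Dirichlet form is $\mathcal E(f)=\frac12\sum_{i,S}\mu(S)r_i(S)\{f(S^i)-f(S)\}^2$. We define

$$
C^\nu_\Lambda(t_{\rm w},t)=\frac1{|\Lambda|}\sum_i\big[\langle S_i(t_{\rm w})S_i(t_{\rm w}+t)\rangle^\nu\big],\qquad
G_\Lambda(t)=\frac1{|\Lambda|}\sum_i[G_i(t)], \tag{8}
$$

where $G_i(t)={\rm Cov}_\mu(S_i,T_tS_i)={\rm Var}_\mu(T_{t/2}S_i)$ is nonnegative and decreasing.

Gauge symmetry enters through a known fact [3]. Draw $\omega$, and then draw $S$ from $\mu$. Summing over the pairs $(\omega,S)$ that give the same $\tau$, and using $Z(K,\omega)=Z(K,\tau)$, one finds that the density of $\tau$ relative to the even measure is proportional to

$$
e^{K\tau(E)}\,Z(K_p,\tau)/Z(K,\tau).
$$

On the Nishimori line, $\tau$ therefore has the product law $P_K^{\otimes E}$.

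The probability that $S_i$ flips an odd number of times up to time $t$ depends only on the initial $\tau$. Hence the expectation of $S_i(0)S_i(t)$, given the initial state, is a function $g_{t,i}(\tau)$. Let $g_t$ be its site average. Since $\tau=\omega$ in the all-up state, we recover the result of Ref. [2] in the form

$$
m_\Lambda(t)=P_K^{\otimes E}(g_t),\qquad m_\Lambda(t)-m_\Lambda(\infty)=G_\Lambda(t)\qquad(K=K_p). \tag{9}
$$

We now derive (A). The argument combines the decay of the free energy, in the manner of Holley [11], with the product form of the equilibrium law of $\tau$. Let $\nu_s$ be the law of the spins at time $s$ for fixed bonds, and let $H(s)=\mathcal D(\nu_s\|\mu)$ be its relative entropy. Let $Q_s$ be the law of $\tau(s)$, including the randomness of the bonds. Then $C^\nu_\Lambda(t_{\rm w},t)=Q_{t_{\rm w}}(g_t)$.

Compare the joint law of $(\omega,S(s))$ with the equilibrium joint law on the Nishimori line at the same $K$. Relative entropy does not increase under the map $(\omega,S)\mapsto\tau$. Also $\mathcal D(P_{K_p}\|P_K)\le(K-K_p)^2/2$, because the variance of $\omega$ is at most one for every value of the parameter. Thus

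$$
\mathcal D(Q_s\|P_K^{\otimes E})\le\tfrac12|E|(K-K_p)^2+[H(s)]. \tag{10}
$$

Changing one variable $\tau_e$ changes $\sum_i g_{t,i}$ by at most $c(1+t)^d$. To see this, start two systems from ${\bf F}$ with couplings that differ only at $e$, and drive them by the same rate-one clocks and random numbers. A disagreement can spread only along a path from $e$ whose clocks ring in order. For a given path of $k$ sites this has probability at most $t^k/k!$, and there are at most $2(2d)^{k-1}$ such paths. The expected number of disagreeing sites is therefore at most $c(1+t)^d$. The same coupling shows that $m_\Lambda(t)$ has an infinite-volume limit.

The bounded-differences inequality [12] bounds the logarithmic moment generating function of $g_t-m_\Lambda(t)$ under $P_K^{\otimes E}$ by $c\lambda^2(1+t)^{2d}/|\Lambda|$. The entropy inequality $Q(f)\le\mathcal D(Q\|P)+\ln P(e^f)$, optimized over $\lambda$, then gives

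$$
|Q_s(g_t)-m_\Lambda(t)|\le c(1+t)^d\big\{\mathcal D(Q_s\|P_K^{\otimes E})/|\Lambda|\big\}^{1/2}. \tag{11}
$$

It remains to show that $[H(s)]\le A|\Lambda|(\ln s)^{-1/d}$. Cut $\Lambda$ into blocks $\Delta$ of side at most $\ell$, so that at most $d|\Lambda|/\ell$ bonds join different blocks. Let $W$ be the sum of $2K|\omega_e|$ over those bonds. Let $H_\Delta$ be the relative entropy between the conditional laws of $\nu_s$ and $\mu$ in $\Delta$, given the other spins, averaged with $\nu_s$.

Deleting the joining bonds turns $\mu$ into a product measure, for which the total relative entropy is at most the sum of the conditional ones. The deletion changes $\ln\mu$ by at most $W$, and the conditional log-probabilities by at most $2W$ in total. Hence $H\le3W+\sum_\Delta H_\Delta$.

Put $u_\Delta=|\Delta|+2K\sum|\omega_e|$, where the sum is over the bonds touching $\Delta$. Every conditional probability of $\mu$ in $\Delta$ is at least $e^{-u_\Delta}$, so $H_\Delta\le u_\Delta$. The relative entropy of a conditional density $\psi$ is also at most its variance, and hence at most $4e^{u_\Delta}(\max\sqrt\psi-\min\sqrt\psi)^2$. Join the two extremal configurations by at most $|\Delta|$ flips, and use (7) and the Cauchy–Schwarz inequality. This yields

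$$
H_\Delta\le8e^{3u_\Delta}\,\mathcal E_\Delta\big(\sqrt{\nu_s/\mu}\big),
$$

where $\mathcal E_\Delta$ contains the flips in $\Delta$. Moreover $-dH/ds\ge4\mathcal E(\sqrt{\nu_s/\mu})$ and $H(0)\le\sum_\Delta u_\Delta$. Since $H$ decreases, averaging over $[0,s]$ gives, for any $u>0$,

$$
H(s)\le3W+\sum_\Delta u_\Delta\mathbf 1\{u_\Delta>u\}+\frac{2e^{3u}}s\sum_\Delta u_\Delta. \tag{12}
$$

The mean and the variance of $u_\Delta$ are at most $A_1|\Delta|$ for some $A_1(d,K,K_p)$. Choose $u=2A_1\ell^d$. Then $u_\Delta\mathbf 1\{u_\Delta>u\}\le4(u_\Delta-[u_\Delta])^2/u$, and (12) gives $[H(s)]\le A|\Lambda|(1/\ell+e^{3u}/s)$. For large $s$, take the largest $\ell$ with $e^{3u}\le\sqrt s$. For bounded $s$, use $H(s)\le H(0)$. Together with (10) and (11), this proves (A).

For (B) we need contours. In a configuration that equals $+1$ outside $\Lambda$, call a bond *broken* if its two spins differ. Call two bonds adjacent if their dual faces touch. A *contour* $\gamma$ is a connected component of the broken bonds. It is the bond boundary of a unique set $V(\gamma)\subset\Lambda$, and a spin is negative exactly when it lies in an odd number of these sets. If $|\gamma|=n$, then $V(\gamma)$ fits in a cube of side $n$. By the usual Peierls counting, at most $e^{c_0n}$ contours of size $n$ enclose a given site, with $c_0=c_0(d)$. Put $c_1=c_0+1$.

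Given a set $X$ of sites, call a union of disjoint contours *anchored* if each $V(\gamma)$ meets $X$. Let $\Gamma_X(S)$ be the union of all such contours of $S$. Erasing them is an injective map, so

$$
\mu(\Gamma_X=\Gamma)\le e^{-2K\omega(\Gamma)}\mu(\Gamma_X=\emptyset). \tag{13}
$$

The counting bound gives

$$
\sum_{\Gamma\ {\rm anchored}}e^{-c_1|\Gamma|}\le\exp\Big(|X|\sum_{n\ge1}e^{-n}\Big)\le e^{|X|}. \tag{14}
$$

From here on $K\ge K_p\ge K_0$, with $K_0$ sufficiently large.

Next we derive the upper bound in (B). Fix the bonds and a site $i$. For a contour $\gamma$ with $i\in V=V(\gamma)$, put

$$
\pi_\gamma(S)=\min\{\mu(S),\mu(S^V)\},\qquad w_\gamma=\sum_S\pi_\gamma(S)\le1 .
$$

Every function $f$ satisfies

$$
|{\rm Cov}_\mu(f,S_i)|\le\sum_{\gamma:\,i\in V(\gamma)}I_\gamma,\qquad I_\gamma=\sum_S\pi_\gamma(S)\,|f(S)-f(S^V)|. \tag{15}
$$

To prove this we use two independent replicas $S,S'$, as in disagreement percolation [13]. The covariance is the expectation of $2f(S)S_i\mathbf 1\{S_i\ne S_i'\}$. When $S_i\ne S_i'$, the product configuration $SS'$ has a contour enclosing $i$. Select the first one in a fixed order and call it $\gamma$.

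Reversing both replicas on $V(\gamma)$ leaves $SS'$, and hence the selection, unchanged. It also preserves their joint weight, because $\tau_e=-\tau'_e$ on $\gamma$. Since it reverses $S_i$, we may replace $2f(S)$ by $f(S)-f(S^V)$. Finally, the probability that $\gamma$ is selected and the first replica equals $S$ is unchanged by $S\to S^V$. It is therefore at most $\pi_\gamma(S)$, which proves (15).

We estimate $I_\gamma$ by canonical paths [14]. Order the sites of $V$. Let $V_k$ be the first $k$ of them, and let $\chi_k$ be the set of bonds joining $V_k$ to $V\setminus V_k$. Define

$$
b_\gamma=\tfrac14|\omega|(\gamma)+\xi_\gamma,\qquad \xi_\gamma=\min_{\rm orderings}\ \max_k|\omega|(\chi_k), \tag{16}
$$

and fix a minimizing ordering. We claim that, for every $S$, the spins of $V$ can be reversed one by one, in this order or in the opposite order, through configurations of probability at least $e^{-2Kb_\gamma}\pi_\gamma(S)$. The freedom to choose the direction produces the factor $\frac14$, on which the sharpness of (4) depends.

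Let $y_k$ be the sum of $\tau_e$ over the bonds of $\gamma$ that touch $V_k$. This sequence runs from $0$ to $y=\tau(\gamma)$. With $y^+=\max(y,0)$ we have $\pi_\gamma(S)=\mu(S)e^{-2Ky^+}$, while

$$
\mu(S^{V_k})=\mu(S)e^{-2K\{y_k+\tau(\chi_k)\}},\qquad
\mu(S^{V\setminus V_k})=\mu(S)e^{-2K\{y-y_k+\tau(\chi_k)\}} .
$$

The total variation of $(y_k)$ is at most $|\omega|(\gamma)$ and at least $2(\max y_k-\min y_k)-|y|$. Therefore

$$
\max_k(y_k-y^+)+\max_k(y-y_k-y^+)=\max y_k-\min y_k-|y|\le\tfrac12|\omega|(\gamma).
$$

One of the two maxima is at most $\frac14|\omega|(\gamma)$, which proves the claim.

Now write $f(S)-f(S^V)$ as a sum of $|V|$ increments along the chosen path. For a fixed direction and a fixed step, the intermediate configuration determines $S$. The Cauchy–Schwarz inequality and (7) thus give

$$
I_\gamma^2\le w_\gamma\sum_S\pi_\gamma(S)|f(S)-f(S^V)|^2\le8|V|\,w_\gamma\,e^{2Kb_\gamma}\mathcal E(f). \tag{17}
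$$

Take $f=T_tS_i$. The left side of (15) is then $G_i(t)$, and the spectral representation gives $\mathcal E(f)\le G_i(t)/(et)$. Let $0<x\le1$, and put

$$
Y=\sum_{\gamma:\,i\in V(\gamma)}\big(|V(\gamma)|\,w_\gamma\,e^{2Kxb_\gamma}\big)^{1/2}.
$$

If $e^{2Kb_\gamma}\le t$, use (17) with $e^{2Kb_\gamma}\le t^{1-x}e^{2Kxb_\gamma}$. Otherwise use $I_\gamma\le2w_\gamma\le2w_\gamma e^{2Kxb_\gamma}t^{-x}$. We obtain $G_i\le(3G_i)^{1/2}Yt^{-x/2}+2Y^2t^{-x}$, and so

$$
G_i(t)\le7\,Y^2\,t^{-x}. \tag{18}
$$

By Minkowski's inequality and the contour count, $[Y^2]$ is bounded uniformly in $\Lambda$ and $i$ provided that

$$
\big[w_\gamma e^{2Kxb_\gamma}\big]\le Ae^{-2c_1n},\qquad n=|\gamma|. \tag{19}
$$

It suffices to verify (19) for $x=x_-$.

We first average $w_\gamma$, which is the thermal average of $\min\{1,e^{-2K\tau(\gamma)}\}$. Let $X$ consist of the ends of the bonds of $\gamma$, so that $|X|\le2n$. On the event $\Gamma_X=\Gamma$ we have $\tau(\gamma)=\omega(\gamma)-2\omega(\gamma\cap\Gamma)$. Put $s=K_p-c_1\le K$. By (13), this event has probability at most $\min\{1,e^{-2K\omega(\Gamma)}\}\le e^{-2s\omega(\Gamma)}$. Likewise $\min\{1,e^{-2K\tau(\gamma)}\}\le e^{-s\tau(\gamma)}$. The terms in $\gamma\cap\Gamma$ cancel, leaving

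$$
w_\gamma\le e^{-s\omega(\gamma)}\sum_{\Gamma\ {\rm anchored}}e^{-2s\omega(\Gamma\setminus\gamma)}.
$$

The average $[e^{-2s\omega}]$ is at most $e^{-2s}+e^{-2c_1}$ for $\pm J$ bonds and equals $e^{-2c_1s}$ for Gaussian bonds. In both cases it is at most $e^{-c_1}$. Independence and (14) give, for $u\ge0$,

$$
\big[w_\gamma e^{u|\omega|(\gamma)}\big]\le e^{(c_1+2)n}\big[e^{-s\omega+u|\omega|}\big]^n. \tag{20}
$$

The last average is at most $2e^{u-s}$ for $\pm J$ bonds, and at most $2\exp\frac12\{(u+c_1)^2-K_p^2\}$ for Gaussian bonds.

To bound $\xi_\gamma$ in $d=2$, choose the axes so that at most $n/2$ bonds of $\gamma$ are horizontal. Then $V$ meets at most $n/4$ rows. For $0\le\alpha\le1$, order the sites $(i_1,i_2)$ by $i_1+\alpha i_2$, breaking ties by $i_2$. Each row and each column contains at most one bond of $\chi_k$. If $z$ is the value of $i_1+\alpha i_2$ at the $k$th site, every bond of $\chi_k$ meets the straight line $i_1+\alpha i_2=z$. The vertical bonds thus lie in at most $\alpha n+1$ columns, and

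$$
|\chi_k|\le n/4+\alpha n+1. \tag{21}
$$

For $\pm J$ bonds, $\alpha=0$ gives $b_\gamma\le n/2+1$, and (20) gives $[w_\gamma]\le e^{-(K_p-c)n}$. Hence (19) holds with $x=\rho(1-c/K_p)$.

For Gaussian bonds a straight cut may run along a line of unusually strong couplings, so we let the slope depend on the sample. Take $L=\lceil n^{1/4}\rceil$ slopes $\alpha=l/L^2$, with $l=1,\dots,L$. The lower or left end of a bond of $\chi_k$ satisfies $z-1\le i_1+\alpha i_2\le z$. Two cuts with different slopes therefore share at most $cL^2$ bonds.

Choose one cut for each slope, and let $p_e$ be the fraction of the chosen cuts that contain $e$. There are at most $(n^2+1)^L=e^{o(n)}$ choices. By (21) and the overlap bound, each choice satisfies

$$
\sum_ep_e\le n/4+o(n),\qquad\sum_ep_e^2\le cn/L+cL^2=o(n).
$$

A minimum over slopes is at most their average, so $\xi_\gamma$ is at most the largest value of $\sum_ep_e|\omega_e|$ over these choices. Gaussian concentration gives $\ln[e^{u|\omega|}]\le u(K_p+1)+u^2/2$. Summing over the choices, we find for every fixed $\lambda>0$

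$$
\big[e^{\lambda\xi_\gamma}\big]\le A_\lambda\,e^{\lambda(K_p/4+1)n}. \tag{22}
$$

Put $q=1+1/K_p$ and $x=\rho\kappa'/q$, with $0<\kappa'<\kappa$. Apply Hölder's inequality with exponents $q$ and $q/(q-1)$, placing the factor $e^{2Kx\xi_\gamma}$ in the second average. Using $w_\gamma^q\le w_\gamma$, (20) with $u=\kappa'K_p/2$, and (22), we get

$$
\big[w_\gamma e^{2Kxb_\gamma}\big]\le A\exp\Big\{-\frac nq\Big(\frac{4-4\kappa'-\kappa'^2}{8}K_p^2-cK_p\Big)\Big\}.
$$

The positive root of $4-4\kappa-\kappa^2$ is $\kappa=2\sqrt2-2$. Thus (19) holds for $\kappa'=\kappa-c'/K_p$ with a sufficiently large constant $c'$. This gives $x_-$ in (4).

In $d\ge3$, use the lexicographic order. A lattice line contains at most one bond of $\chi_k$, and if it contains one, it contains at least two bonds of $\gamma$. Hence $|\gamma\cup\chi_k|\le2n$, and $b_\gamma\le\max_k|\omega|(\gamma\cup\chi_k)$. For both distributions $[e^{u|\omega|}]\le e^{3u\bar\omega}$ when $0\le u\le K_p$, and (20) gives $[w_\gamma]\le e^{-K_p\bar\omega n/4}$. With $x=\rho/200$,

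$$
\big[w_\gamma e^{2Kxb_\gamma}\big]^2\le[w_\gamma]\big[e^{K_pb_\gamma/50}\big]\le(n^d+1)\,e^{-(1/4-6/50)K_p\bar\omega n}.
$$

This implies (19) and completes the upper bound.

We turn to the lower bound in (B). As in Refs. [9,10], it comes from rare droplets whose two orientations are nearly degenerate. Here the degeneracy is produced by frustration, with the signs arranged to make the barrier as high as the upper bound permits.

Put $\beta=K\bar\omega$ and $j_e=\omega_e/\bar\omega$. Take a box $D=\{1,\dots,R\}^{d-1}\times\{1,\dots,h\}$, translated into the interior of $\Lambda$, with $h$ even and $R=(d-1)h$ large. From now on $n=R^{d-1}$. The bond boundary $\partial D$ has $2n$ bonds on the top and bottom faces and $2n$ on the sides. Define ideal couplings $j^0_e$ to be $-a$ on the top and bottom, $+a$ on the sides, and $1$ off $\partial D$, with $a$ from Table I. Then $j^0(\partial D)=0$.

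Let $D_0$ be the diagonal of $D$ if $d=2$, and the layer at height $h/2$ if $d\ge3$. It has $n$ sites. Put $M=\sum_{i\in D_0}S_i$. Let $X$ consist of $D_0$ and the ends of the bonds of $\partial D$, so that $|X|\le9n$.

We call $D$ a *trap* if $|j_e-j_e^0|\le1/K_p$ on $\partial D$, and

$$
\sum_{e\in\Gamma\setminus\partial D}|j_e-1|\le\frac c{K_p}(|\Gamma|+n)\qquad\text{for every anchored }\Gamma .
$$

Both distributions satisfy $[e^{K_p|j-1|}]\le4$. By Markov's inequality and (14), the second condition has probability at least $\frac12$ for a suitable $c$. It is independent of the first condition, whose probability can be read from Table I. Altogether,

$$
{\rm Prob}(D\text{ is a trap})\ge\exp\big\{-2\beta n\big(\rho(1+a^2)+c/K_p\big)\big\}. \tag{23}
$$

Fix a trap, and let $U(\Gamma)=j^0(\Gamma)$ be the ideal energy. For anchored $\Gamma$ we have $|j(\Gamma)-U(\Gamma)|\le c(|\Gamma|+n)/K_p$ and $|\Gamma|\le U(\Gamma)+8n$. Since $\beta\ge K_p$, it follows that

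$$
2\beta j(\Gamma)\ge2\beta\{(1-c/K_p)U(\Gamma)-cn/K_p\}+c_1|\Gamma| .
$$

By (14), there is $\eta=c/K_p$, which we take to be at least $4/K_p$, such that

$$
\sum_{\Gamma\ {\rm anchored},\ U(\Gamma)\ge u}e^{-2K\omega(\Gamma)}\le e^{-2\beta(u-\eta n)}\qquad(0\le u\le2n). \tag{24}
$$

By (13), this also bounds the thermal probability that $U(\Gamma_X)\ge u$.

Put $p_*=e^{-4\beta\eta n}$. We shall construct an indicator function $\Phi$ of the spins in $D$, and a constant $B=B(d,a)\in(0,2]$, with the following properties.

(i) $U(\Gamma)\ge0$ for every anchored $\Gamma$.

(ii) If $\Phi(S)\ne\Phi(S^i)$ for some $i$, then $U(\Gamma_X(S))\ge Bn-4$. In $d=2$, $B=1+a$.

(iii) $|{\rm Cov}_\mu(\Phi,M)|\ge p_*/2$.

Property (i) has a consequence that we need for (iii). Summing (13) over $\Gamma$ and using (24) with $u=0$ gives $\mu(\Gamma_X=\emptyset)\ge e^{-2\beta\eta n}$. On this event all spins of $X$ are positive, so reversing $D$ multiplies the weight by $e^{-2\beta j(\partial D)}\ge e^{-8\beta n/K_p}$. Hence

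$$
\mu(S=+1\text{ on }X\cap D)\ge p_*,\qquad\mu(S=-1\text{ on }X\cap D)\ge p_* . \tag{25}
$$

To evaluate $U(\Gamma)$, let $\hat S$ be the configuration whose broken bonds are exactly $\Gamma$. Assign the cost $|j_e^0|$ to each bond with $j^0_e\hat S_i\hat S_j<0$. Then

$$
U(\Gamma)=(\text{total cost})-2an. \tag{26}
$$

We count the cost on the infinite lattice lines through $D$, which share no bonds. The part of such a line inside $D$ is called a column if the line is vertical, and a row otherwise. We charge the cost of the whole line to it.

If a column contains a positive spin, each half-line from that spin contains exactly one negative coupling and ends in positive spins. Each half-line then has an unsatisfied bond, and the column costs at least $2a$. Similarly, a row containing a negative spin costs at least $2a$. A row or column containing both signs has a broken bond inside $D$, and costs at least $1+a$.

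Consider $d=2$, where $n=R$. Let $N_+$ be the number of columns of $\hat S$ containing a positive spin, and $N_-$ the number of rows containing a negative spin. By (26),

$$
U\ge2a(N_++N_--R). \tag{27}
$$

If $N_+<R$, some column is entirely negative, and then $N_-=R$. This proves (i).

Let $\Phi(S)=1$ if a nearest-neighbor path of negative spins joins the top and bottom rows of $D$, and $\Phi(S)=0$ otherwise. By planar duality, in the second case a path of positive spins, with diagonal steps allowed, joins the left and right columns.

For $\Gamma=\Gamma_X(S)$, the configurations $S$ and $\hat S$ agree on $X$. They also agree on every path on which $S$ is constant and which meets $X$. Indeed, a nearest-neighbor step of such a path crosses no broken bond. A diagonal step, made through an intermediate site, crosses either no broken bond or two adjacent ones, which belong to the same contour. The path therefore never enters $V(\gamma)$ for an unanchored contour $\gamma$.

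Suppose that $\Phi(S)\ne\Phi(S^i)$. Then $S$ contains both crossings, except possibly at the site $i$. Each piece left after removing $i$ contains an end of its crossing and so meets $X$. It follows that $N_+,N_-\ge R-1$. An entirely positive column and an entirely negative row cannot coexist. Hence either all $N_+$ columns or all $N_-$ rows contain both signs. The total cost is at least $(R-1)\{(1+a)+2a\}$, and (26) gives (ii) with $B=1+a$.

If $\Phi=1$, then $N_-=R$, and by (27) $U$ is at least $2a$ times the number of positive spins on the diagonal. If $\Phi=0$, the same holds for the negative spins. Outside the event $U\ge aR/2$, we therefore have $M\le-R/2$ when $\Phi=1$, and $M\ge R/2$ when $\Phi=0$. By (24), that event has probability at most $p_*/6$ for small $\eta$ and large $R$. By (25), both values of $\Phi$ have probability at least $p_*$. The two conditional means of $M$ thus differ by at least $R/2\ge1$. Since ${\rm Var}\,\Phi\ge p_*/2$, (iii) follows.

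For $d\ge3$, take $\Phi=\mathbf 1\{M<0\}$. Let $\phi$ be the fraction of all columns of $\hat S$ that are negative at $D_0$. Let $\phi_1$ and $\phi_2$ be the fractions that are negative at $D_0$ and throughout the lower or the upper half, respectively. Let $\phi_{12}$ be the fraction that are entirely negative. Let $\phi_0$ be the fraction that are negative at $D_0$ but have a positive spin in each half. Then $\phi\le\phi_0+\phi_1+\phi_2$.

A column of the last type has at least four unsatisfied bonds, so the columns cost at least $2an(1-\phi_{12}+\phi_0)$. Put $\theta=(d-2)/(d-1)$. By the Loomis–Whitney inequality [15], a subset of a layer with $\phi_kn$ sites meets at least $(d-1)\phi_k^\theta R^{d-2}$ rows. The rows therefore cost at least $an(\phi_1^\theta+\phi_2^\theta)$. Since $\phi_{12}\le\phi_1,\phi_2$,

$$
U\ge an\big\{2\phi_0+(\phi_1^\theta-\phi_1)+(\phi_2^\theta-\phi_2)\big\}\ge0,
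$$

which is (i). If one flip changes $\Phi$, then $|M|\le2$, so $\frac14\le\phi\le\frac34$. Since $\phi_1,\phi_2\le\phi$, (ii) follows with $B=\frac a4\{(4/3)^{1/(d-1)}-1\}$. The conditional means of $M$ differ by at least one, and (25) gives (iii).

We can now finish the lower bound in every dimension. In equilibrium, the expected number of flips that change $\Phi$ up to time $t$ is at most $t|D|e^{-2\beta(Bn-4-\eta n)}$, by (ii) and (24). By self-adjointness, ${\rm Cov}(\Phi,T_tM)$ differs from ${\rm Cov}(\Phi,M)$ by at most $n$ times this number. For large $R$ and

$$
t\le t_R=e^{2\beta(B-4\eta)n},
$$

the difference is below $p_*/4$. Then (iii) and the Cauchy–Schwarz inequality give

$$
\frac{p_*^2}4\le{\rm Var}(T_tM)\le n\sum_{i\in D_0}G_i(2t)\le n\sum_{i\in D_0}G_i(t).
$$

Average over the bonds with (23), and sum over the translates of $D$ in $\Lambda$. Each site belongs to at most $n$ translates of $D_0$. For large $R$ and $t\le t_R$ we obtain

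$$
\liminf_\Lambda G_\Lambda(t)\ge\frac{p_*^2}{4n^2}\,{\rm Prob}(D\text{ is a trap})\ge\exp\big\{-2\beta n\big(\rho(1+a^2)+c/K_p\big)\big\}.
$$

Given $t$, choose the smallest admissible $R$ with $t_R\ge t$. The ratio of successive values of $n$ tends to one, so the lower bound in (3) holds with

$$
x_+=\rho\,\frac{1+a^2}B+\frac c{K_p}.
$$

In $d=2$ the coefficient is $(1+a^2)/(1+a)=\kappa$. This completes the proof of (B).

On the Nishimori line, (9) and the volume-independent upper bound in (3) allow the limits $t\to\infty$ and $\Lambda\to\mathbb Z^d$ to be exchanged. Hence $G_\Lambda(t)\to m(t)-m(\infty)$, and (5) follows from (2)–(4).

Let us discuss what the results say about the phase diagram. On the part of the Nishimori line where $m(\infty)=0$, the convergence in (A) is uniform in $t$. Indeed, for $t\ge s$ the Markov property and the Cauchy–Schwarz inequality bound $C^\nu_\Lambda(t_{\rm w},t)^2$ by the mean of $|\Lambda|^{-1}\sum_ig_{s,i}^2$ under $Q_{t_{\rm w}+t-s}$. The proof of (11) applies to this function, whose equilibrium mean is $m_\Lambda(2s)$. Using (2) for $t\le s$, we find for every $s$

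$$
\limsup_{t_{\rm w}\to\infty}\ \limsup_\Lambda\ \sup_{\nu,\,t}\big|C^\nu_\Lambda(t_{\rm w},t)-m_\Lambda(t)\big|\le m(2s)^{1/2}+m(s).
$$

The right side vanishes as $s\to\infty$. Thus no preparation produces persistent aging of the auto-correlation on this part of the line, including any Griffiths region that it crosses. In the ordered part we claim no such uniformity, since domain growth from a random state is expected to cause aging when $t$ grows with $t_{\rm w}$.

Result (B) shows that the absence of aging does not imply fast relaxation. The field-quench auto-correlation on the line is exactly independent of the waiting time, yet it has an algebraic tail in every $d\ge2$. For Gaussian bonds on the square lattice $\kappa<1$, so the integrated relaxation time $\int_0^\infty\{m(t)-m(\infty)\}\,dt$ is infinite at low temperature. For $\pm J$ bonds the line is asymptotically the marginal case $x=1$, and the equilibrium relaxation time is infinite once $K\ge K_p+c$. The two distributions give different exponents because Gaussian bonds can tune the strength $a$ of the trap boundary. The value $a=\sqrt2-1$ minimizes the ratio $(1+a^2)/(1+a)$ of probabilistic cost to barrier.

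In summary, the stationary auto-correlation on the Nishimori line equals the field-quench magnetization for every initial state. At low temperature this function approaches its limit between two power laws, whose exponents coincide asymptotically on the square lattice. We have not shown that a single exact exponent exists at fixed temperature, and the exponents in $d\ge3$ are not sharp. The decay near the multicritical point, and the long-time limit of the field-quench magnetization off the line, also remain open.
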